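\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}

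\title{Determinant maximization subject to a partition matroid constraint\\ in input-sparsity time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given vectors $\bv_a\in\R^d$ and a partition matroid of rank $m\ge d$, we seek an independent set $S$ that maximizes $\det(\sum_{a\in S}\bv_a\bv_a^T)$. We give a randomized $(2e^\gamma+\varepsilon)^d$-approximation algorithm that uses $\tO(\nnz+d^\omega)$ arithmetic operations. Here $\nnz$ is the number of nonzero entries in the input, $\omega$ is the exponent of matrix multiplication, and $\gamma$ is Euler's constant, so that $2e^\gamma<3.57$. The result holds for all capacities and all ranks, and the operation count does not depend on the magnitudes of the entries. For $m\le d$ we prove the same result for the squared $m$-dimensional volume, with $m$ in place of $d$.

Sun and Vondr\'ak recently obtained a factor of about $e^{14d}$ for this problem in polynomial time. Our factor is below $e^{1.28d}$, and up to logarithmic factors our running time is the input-sparsity bound for just finding $d$ linearly independent vectors. The algorithm uses neither a convex programming solver nor approximate counting. It rounds by Gaussian elimination with random pivots over the quaternions.
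\end{abstract}

\section{Introduction}

In determinant maximization we are given $n$ vectors $\bv_a\in\R^d$, $a\in E$, and we look for a feasible set $S\subseteq E$ with a large value of $\det(\sum_{a\in S}\bv_a\bv_a^T)$. This objective is the $D$-criterion of experimental design and a standard measure of diversity in data summarization. We study it under a \emph{partition matroid constraint}: the items come in groups, and each group has a quota. We write $m$ for the rank of the matroid, which is the sum of the quotas.

A loss exponential in $d$ is unavoidable unless $\mathrm{P}=\mathrm{NP}$, even with one group and $m=d$ \cite{SEFM15}. For that case Nikolov \cite{Nik15} gave an $e^{d+o(d)}$-approximation. Nikolov and Singh \cite{NS16} introduced a saddle-point relaxation for partition matroids, which estimates the optimum within $e^m$ when $m\le d$. Finding a set of comparable value took another ten years. After the work of \cite{ESV17,MNST20}, the best factor was $d^{O(d)}$, obtained by local search \cite{BLPST22,BLPS22}.

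In September 2026, Sun and Vondr\'ak \cite{SV26} gave an $e^{O(d)}$-approximation for all partition matroids. Their factor is $e^{6d}$ for $m=d$, $e^{9d}$ when all quotas are $1$, and about $e^{14d}$ in general. Bansal and Xu \cite{BX26} independently obtained $e^{O(m)}$ for $m\le d$. Both results have since been extended to general matroids. Bansal, Li, Singh and Xu \cite{BLSX26} achieve about $e^{14d}$ deterministically. Laddha \cite{Lad26} achieves $e^{2d+\varepsilon}$ by using the approximate counting algorithm of Chen and Liu \cite{CL26} to evaluate conditional expectations; see also \cite[Remark 1.4]{BLSX26}. For partition matroids with unit quotas or with $m\le d$, the same method makes the integrality gap bound $e^{\min(m,d)}$ of \cite{NS16,SV26} algorithmic.

All of these single-exponential algorithms begin by solving a convex or saddle-point program, in time polynomial in the bit length of the input. Those with the best factors then call a counting algorithm whose stated cost is of order $n^{13}$ or more per call \cite[Theorem 2.8]{Lad26}. Since the problem is motivated by large data sets, it is natural to ask whether a single-exponential factor can be had at the cost of basic linear algebra.

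\subsection{Our results}

We show that it can. Let $\nnz$ be the total number of nonzero entries of the vectors, which we assume to be nonzero. Let $\omega$ be such that $d\times d$ matrices can be multiplied in $O(d^\omega)$ operations. The notation $\tO$ hides factors polylogarithmic in $n$, and $\gamma$ is Euler's constant.

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$ there is a randomized algorithm with the following guarantee. Given a partition matroid of rank $m\ge d$ on $E$ and vectors $\bv_a\in\R^d$, it performs $\tO(\nnz+d^\omega)$ arithmetic operations and returns an independent set $S$. With probability at least $1-1/n$,
\[
\det\Big(\sum_{a\in S}\bv_a\bv_a^T\Big)\ge (2e^\gamma+\varepsilon)^{-d}\,\OPT,
\]
where $\OPT$ is the maximum of the determinant over all independent sets.
\end{theorem}

The exponent is $\kappa:=\log(2e^\gamma)=1.2703\ldots$, whatever the quotas are. Any algorithm with a finite guarantee has to find $d$ linearly independent vectors among the $\bv_a$, and our running time matches the $\tO(\nnz+d^\omega)$ bound for that task \cite{CKL13}. For dense inputs with $n=O(d)$ it is, up to logarithms, the cost of computing one determinant by fast matrix multiplication. For small rank we have an analogous statement.

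\begin{theorem}\label{thm:main2}
For every fixed $\varepsilon>0$ there is a randomized algorithm that, given a partition matroid of rank $m\le d$ and vectors $\bv_a\in\R^d$, performs $\tO(\nnz+m^\omega)$ arithmetic operations and returns a base $S$. With probability at least $1-1/n$,
\[
\Vol_m^2[\bv_a:a\in S]\ge(2e^\gamma+\varepsilon)^{-m}\max_{S^*\text{ a base}}\Vol_m^2[\bv_a:a\in S^*].
\]
\end{theorem}

These results have two limitations. First, we count exact operations on real numbers, including comparisons, square roots, exponentials, and uniform or Gaussian samples. We make no claim about bit complexity. Second, the base one would like is $e$, the base of the integrality gap bound, which approximate counting attains in the cases noted above. We do not reach it. The extra factor $2e^{\gamma-1}<1.32$ per dimension enters only in Lemma~\ref{lem:barvinok}, and we leave open whether it can be removed in the same running time.

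\subsection{Our techniques}

We improve a fractional solution by $\tO(1)$ multiplicative updates, as in the fast algorithm for the John ellipsoid \cite{CCLY19}. Each update needs a good solution of the inner minimization in the saddle-point relaxation. We read one off a random vector in the kernel of a Gaussian matrix.

To round, we replace each group by random linear combinations of its vectors, as do \cite{ESV17,SV26}. Our coefficients are quaternionic Gaussians, which gives Barvinok's estimator \cite{Bar99}. We then turn these combinations back into input vectors by random pivoting, and show that this step loses essentially nothing.

Quotas larger than $1$ are split into slots that choose one element each, so an element may be chosen twice. We pay for such collisions with prices that are adjusted during the run. The prices cancel in the analysis and do not affect the base of the exponent.

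\section{Preliminaries}

The ground set $E$ is partitioned into parts $J_i$ with capacities $1\le k_i\le |J_i|$, and $m=\sum_ik_i$. A set $S$ is independent if $|S\cap J_i|\le k_i$ for all $i$, and it is a base if equality holds for all $i$. Let $V_S$ be the matrix with columns $\bv_a$, $a\in S$. We put $f(S)=\det(V_SV_S^T)$ when $m\ge d$. When $m\le d$ we put $f(S)=\det(V_S^TV_S)$ for bases $S$. We assume that the optimum is positive. Logarithms are natural.

\paragraph{Parameters.}
Instances with bounded $n$ can be solved by enumeration, so let $n$ be large. Set
\[
\delta=1/\log n,\qquad K=\lceil\log^4 n\rceil,\qquad h(t)=t-1-\log t\ \ge 0 .
\]
We will prove the approximation factor $\exp((\kappa+O(\delta))\min(m,d))$, which implies both theorems.

We may assume that $\min(m,d)\ge\log^4n$. If it is smaller, we solve the direct sum of $\lceil\log^5n\rceil$ copies of the instance, placed in orthogonal subspaces. The objective is multiplicative over the copies, so the best copy meets the guarantee. In this case all copies can be evaluated exactly in $\tO(\nnz)$ operations.

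From now on, \emph{with high probability} means with probability $1-O(n^{-2})$, conditionally on the past. Note that $e^{-\Omega(\delta^2K)}$ and $e^{-\Omega(\delta^2\min(m,d))}$ are smaller than any fixed power of $1/n$. We use only $\tO(1)$ high-probability events. If an instruction cannot be carried out within its time bound, the algorithm aborts and returns any base.

\paragraph{Quaternionic determinants.}
A Hermitian $d\times d$ matrix over the quaternions $\HH$ is unitarily diagonalizable with $d$ real eigenvalues. Their product is the \emph{Moore determinant}, which we denote by $\det$. It is a homogeneous polynomial of degree $d$ in the real coordinates of the matrix, and it extends the usual determinant of real or complex Hermitian matrices. For square $X$ let $\Delta(X)=\det(XX^*)$. The function $\Delta$ is multiplicative and vanishes exactly on singular matrices. See \cite{Ale03} for these facts.

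For $M\succ0$ we have $\det(M+\bw\bw^*)=\det M\cdot(1+\bw^*M^{-1}\bw)$. By continuity, for each $M\succeq0$ there is $H\succeq0$ such that
\begin{equation}\label{eq:affine}
\det(M+\bw\bw^*)=\det M+\bw^*H\bw\qquad\text{for all }\bw\in\HH^d .
\end{equation}
The right side is an affine function of $\bw\bw^*$. Hence $\det(\sum_jt_j\bw_j\bw_j^*)$ is multiaffine and homogeneous in $\bt$, which gives the Cauchy--Binet formula $\det(WW^*)=\sum_{|I|=d}\Delta(W_I)$. A standard complex or quaternionic Gaussian $\zeta$ has i.i.d.\ centered Gaussian coordinates and $\E|\zeta|^2=1$.

\paragraph{Expected determinants.}
For real positive semidefinite $d\times d$ matrices $A_1,\dots,A_m$, let
\begin{equation}\label{eq:pD}
p(\bt)=\det\Big(\sum_jt_jA_j\Big),\qquad D=\prod_j(1+\partial_j)\,p\,\Big|_{\bt=0}.
\end{equation}
If $\br_1,\dots,\br_m$ are independent random vectors with $\E[\br_j\br_j^*]=A_j$, then
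\begin{equation}\label{eq:mss}
\E\det\Big(\sum_j\br_j\br_j^*\Big)=D .
\end{equation}
For finitely supported complex vectors this follows from \cite[Theorem 4.1]{MSS15}. By \eqref{eq:affine} the left side depends only on the $A_j$, so \eqref{eq:mss} also holds for Gaussian and quaternionic vectors.

\paragraph{Sketching.}
We use sparse subspace embeddings in the following form.

\begin{proposition}[\cite{NN13}]\label{prop:sketch}
Let $r\le n^2$. There is a random real matrix $\Omega$, with any prescribed number of rows and with $\tO(r)$ columns, that has the following properties. Every row has exactly $s=\tO(1)$ nonzero entries, equal to $\pm s^{-1/2}$ with independent uniform signs. For each fixed real matrix $X$ with $r$ rows, with high probability
\[
(1-\delta)XX^T\preceq X\Omega\Omega^TX^T\preceq(1+\delta)XX^T .
\]
\end{proposition}

We apply it to complex and quaternionic matrices through their real representations. The \emph{leverage score} of a column $\bw$ of a matrix $X$ of rank $r$ is $\bw^*(XX^*)^{-1}\bw$, and the scores sum to $r$. It is standard \cite{DMMW12,CW13} that, with high probability, all scores can be overestimated within a factor $1+O(\delta)$ in $\tO(\nnz(X)+r^\omega)$ operations. One sets $H=X\Omega\Omega^TX^*$ and estimates the norms $\|(X\Omega)^*H^{-1}\bw\|^2$ with a Johnson--Lindenstrauss matrix that has $\tO(1)$ rows.

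\section{High-level overview}

In this informal section, suppose that $m=d$ and all capacities are $1$. A fractional solution $\bx$ gives matrices $A_j=\sum_{a\in J_j}x_a\bv_a\bv_a^T$, and $D$ is the expected value of independent rounding.

\subsection{Prior techniques}

The relaxation of \cite{NS16} maximizes over $\bx$ the capacity $\inf_{\bt>0}p(\bt)/\prod_jt_j$. Gurvits' inequality \cite{Gur08} says that $D$ is at least $e^{-d}$ times the capacity.

For a fast algorithm the infimum is an obstacle, because a small gradient does not certify a good value. Take $p(\bt)=\frac{t_1}{2}\prod_{j\ge2}\frac{t_{j-1}+t_j}{2}$. At $\bt=\one$ the objective equals $1/2$ and all but two of its partial derivatives vanish, yet the infimum is $2^{-d}$.

The second obstacle is that independent rounding may give a nonzero determinant only with exponentially small probability. Sun and Vondr\'ak \cite{SV26} therefore form a random combination $\bw_j$ of the vectors in each part. They normalize its coefficients in $\ell_1$, so that it can be replaced greedily by a single vector. They use $1/2$-stable coefficients, for which this normalization costs only a constant factor per part.

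\subsection{Intuition behind the new approach}

\paragraph{Random pivots.}
With Gaussian coefficients, $Z=\det(\sum_j\bw_j\bw_j^*)$ is an unbiased estimator of $D$ that is rarely much too small. The $\ell_1$ normalization would now be too costly, but it is not needed. We replace $\bw_j$ by $\bv_a$ with probability proportional to $x_a$ times the resulting determinant. The final set $S$ then satisfies $\E[Z/f(S)]\le1$, so by Markov's inequality $f(S)$ is rarely much smaller than $Z$. The resampling argument is that of the gate-by-gate sampler of Bravyi, Gosset and Liu \cite{BGL22}. The fast implementation follows algebraic matching algorithms \cite{MS04,Har09}.

\paragraph{Scaling from a kernel vector.}
Tensor every $A_j$ with $I_K$, and form a matrix $G$ with $K$ Gaussian columns for each $j$. Determinants of such blow-ups are known to be related to capacity \cite{MS24}, but we need an approximate minimizer and not only the value. We add a few columns so that $G$ has a kernel, and take a random vector $\by$ in it. A Kac--Rice computation bounds the density of $t_j=\|\by_j\|^2/K$ in terms of $\exp(-K[\log p(\bt)+\sum_jh(t_j)])$. Thus $\bt$ behaves like a Gibbs sample at temperature $1/K$, and $K=\tO(1)$ is accurate enough.

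\paragraph{Prices.}
When $m>d$ and capacities exceed $1$, each repeated choice of an element can cost a factor $2$. We split this cost between the element and the slot that repeats it, and we choose the split from the previous scaling $\bt$. If that split is a poor one, then the previous step had a matching amount of slack. These terms telescope.

\section{Algorithm and analysis for $m\ge d$}\label{sec:main}

Fix an optimal base $S^*$. A \emph{fractional base} is a vector $\bx\in[0,1]^E$ with $\sum_{a\in J_i}x_a=k_i$ for all $i$.

Partition $[m]$ into sets $L_i$ with $|L_i|=k_i$, and call the members of $L_i$ the \emph{slots} of part $i$. Offering every element to all slots of its part would destroy sparsity. Instead, each $a\in J_i$ makes $K$ independent uniform choices from $L_i$, and $b_{aj}$ denotes the fraction of its choices that equal $j$. The following lemma is proved in Appendix~\ref{app:slots}.

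\begin{lemma}\label{lem:slots}
For a fixed fractional base $\bx$, the following hold with high probability.
\begin{enumerate}
\item[(a)] $\sum_ab_{aj}x_a\le1+\delta$ for every slot $j$.
\item[(b)] There is a doubly stochastic matrix $(u_{aj})_{a\in S^*,\,j\in[m]}$ with $u_{aj}\le(1+\delta)b_{aj}$.
\end{enumerate}
\end{lemma}

Put $q_{aj}=b_{aj}x_a/(1+\delta)$. Under (a), all row and column sums of $q$ are at most $1$. Given \emph{prices} $\lambda\in[0,\log2]^m$, define
\begin{equation}\label{eq:prices}
\bar\lambda_j=\log2-\lambda_j,\qquad
\pi_a=\sum_jq_{aj}\lambda_j,\qquad
A_j=\sum_aq_{aj}\,e^{\bar\lambda_j-\pi_a}\,\bv_a\bv_a^T .
\end{equation}
Let $p$ and $D$ be as in \eqref{eq:pD}, and let $\Phi=D\exp(-\sum_j\bar\lambda_j)$.

The algorithm uses two subroutines, analyzed in Sections~\ref{sec:round} and~\ref{sec:scale}. Both assume (a) and $D>0$, and both use $\tO(\nnz+d^\omega)$ operations.

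\begin{theorem}[Rounding]\label{thm:round}
The procedure \textsc{Round} returns an independent set $S$ and a number $Z$. Let $Y=Z\exp(-\sum_j\bar\lambda_j)$. With high probability,
\[
e^{-(\kappa-1)d-O(\delta d)}D\le Z\le e^{\delta d}D
\qquad\text{and}\qquad f(S)\ge e^{-2\delta d}\,Y .
\]
\end{theorem}

\begin{theorem}[Scaling]\label{thm:scale}
Given a number $Z$ with $0<Z\le e^{\delta d}D$, the procedure \textsc{Scale} returns with high probability a vector $\bt\in\R_{>0}^m$ such that
\[
\log p(\bt)+\sum_{j:\,t_j\le2/e}h(t_j)\le\log D+O(\delta d).
\]
\end{theorem}

\begin{algorithm}[H]
\caption{Determinant maximization for a partition matroid, $m\ge d$}\label{alg:main}
\begin{algorithmic}[1]
\State $x_a\gets k_i/|J_i|$ for all $i$ and $a\in J_i$.
\For{$\lceil\delta^{-2}\rceil$ phases}
  \State Draw a fresh matrix $b$ and compute $q$. Set $\lambda_j\gets\log2$ for all $j$.
  \For{$\lceil\delta^{-1}\rceil$ steps}
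    \State Run \textsc{Round} to get $(S,Z)$. Record $S$ with the score $Y$.
    \State Run \textsc{Scale} to get $\bt$.
    \State $c_a\gets\sum_jq_{aj}e^{\bar\lambda_j-\pi_a}t_j$, so that $M:=\sum_ac_a\bv_a\bv_a^T=\sum_jt_jA_j$.
    \State Let $\ell_a$ overestimate the leverage score $c_a\bv_a^TM^{-1}\bv_a$ within a factor $1+O(\delta)$.
    \State $\lambda_j\gets\min(t_j,\log2)$ for all $j$.
  \EndFor
  \State Let $\alpha_a$ be the average of $\ell_a$ over the steps of this phase.
  \State $x_a\gets\min(1,\alpha_a/\theta_i)$ for $a\in J_i$, where $\theta_i>0$ makes the sum over $J_i$ equal to $k_i$.\label{line:cap}
\EndFor
\State \Return the recorded set with the highest score.
\end{algorithmic}
\end{algorithm}

The matrices $A_j$ and $M$ are never formed. Each row of $q$ has at most $K$ nonzero entries, and $\theta_i$ is found by sorting. So the algorithm uses $\tO(\nnz+d^\omega)$ operations. Line~\ref{line:cap} maximizes $\sum_a\alpha_a\log x_a$ over fractional bases, as does the rebalancing step of \cite{Lad26}.

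For the rest of this section we assume that all high-probability events occur. Then $x_a>0$ for all $a\in S^*$ throughout, and every instruction is well defined. Indeed, suppose this holds when a phase starts. The support of $u$ contains a perfect matching between $S^*$ and the slots, so $D>0$ by \eqref{eq:mss}. For $a\in S^*$ we have $c_a>0$, hence $M\succ0$ and $\alpha_a>0$. Part $i$ thus has at least $k_i$ positive values $\alpha_a$, so $\theta_i$ exists and the new $x_a$ is positive on $S^*$.

\subsection{Analysis of one step}

Let $M_*=\sum_{a\in S^*}\bv_a\bv_a^T$. For $a\in S^*$ and $j\in[m]$, define
\[
\beta_a=\bv_a^TM_*^{-1}\bv_a\in(0,1],\qquad \rho_j=\sum_{a\in S^*}\beta_au_{aj}\in[0,1].
\]
Then $\sum_a\beta_a=\sum_j\rho_j=d$. Sums involving $\beta_a$ always range over $S^*$. The vector $\rho$ is fixed during a phase, and we measure prices by the potential
\[
\Lambda(\lambda)=\sum_j\big(\rho_j\lambda_j+(1-\rho_j)\bar\lambda_j\big)\ \ge0 .
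\]

\begin{lemma}\label{lem:step}
If a step changes the prices from $\lambda$ to $\lambda'$, then
\[
\log f(S^*)\le\log\Phi+d+\sum_a\beta_a\log\frac{\ell_a}{x_a\beta_a}+\Lambda(\lambda)-\Lambda(\lambda')+O(\delta d).
\]
\end{lemma}

\begin{proof}
We begin with Ball's determinant inequality \cite{Bal89}. The unit vectors $\bz_a=\beta_a^{-1/2}M_*^{-1/2}\bv_a$ satisfy $\sum_a\beta_a\bz_a\bz_a^T=I$. For $Q=M_*^{1/2}M^{-1}M_*^{1/2}$, concavity of the logarithm gives
\[
\log\det Q=\sum_a\beta_a\bz_a^T(\log Q)\bz_a\le\sum_a\beta_a\log(\bz_a^TQ\bz_a).
\]
Since $\det M=p(\bt)$, it follows that
\begin{equation}\label{eq:ball}
\log f(S^*)\le\log p(\bt)+\sum_a\beta_a\log\frac{\ell_a}{c_a\beta_a}.
\end{equation}

Next we bound $c_a$ from below for $a\in S^*$. By Lemma~\ref{lem:slots}(b) and the AM--GM inequality,
\[
c_a\ge\frac{x_ae^{-\pi_a}}{(1+\delta)^2}\sum_ju_{aj}e^{\bar\lambda_j}t_j
\ge\frac{x_ae^{-\pi_a}}{(1+\delta)^2}\prod_j\big(e^{\bar\lambda_j}t_j\big)^{u_{aj}}.
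\]
The numbers $(1+\delta)b_{aj}-u_{aj}$ are nonnegative and sum over $j$ to $\delta$. Hence $\pi_a\le\sum_j(1+\delta)b_{aj}\lambda_j\le\delta+\sum_ju_{aj}\lambda_j$, and therefore
\[
\sum_a\beta_a\log\frac{x_a}{c_a}\le3\delta d+\sum_j\rho_j(\lambda_j-\bar\lambda_j-\log t_j).
\]
Insert this and Theorem~\ref{thm:scale} into \eqref{eq:ball}, and use $\log D=\log\Phi+\sum_j\bar\lambda_j$. We get
\[
\log f(S^*)\le\log\Phi+d+\sum_a\beta_a\log\frac{\ell_a}{x_a\beta_a}+\Lambda(\lambda)-\sum_jg_j+O(\delta d),
\]
where $g_j=h(t_j)\one\{t_j\le2/e\}+\rho_j(1+\log t_j)$.

It remains to check that $g_j\ge\rho_j\lambda_j'+(1-\rho_j)\bar\lambda_j'$. If $t_j>2/e$, then $\lambda'_j=\log2$ and $\bar\lambda_j'=0$, because $2/e>\log 2$. In this case $g_j\ge\rho_j\log2$, as required. If $t_j\le2/e$, then $g_j=\rho_jt_j+(1-\rho_j)h(t_j)$. Here $t_j\ge\lambda'_j$. Moreover $h(t_j)\ge\max(0,\log2-t_j)=\bar\lambda_j'$, since $h(t)+t-\log2=h(2t)\ge0$.
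\end{proof}

\subsection{Aggregation over steps and phases}

\begin{lemma}\label{lem:cap}
If a phase changes $\bx$ to $\bx'$, then $\sum_a\beta_a\log\frac{\alpha_a}{x_a'\beta_a}\le O(\delta d)$.
\end{lemma}

\begin{proof}
By $\log z\le z-1$, the sum is at most $\sum_{a\in S^*}\alpha_a/x_a'-d$. For $a\in S^*\cap J_i$ we have $\alpha_a/x_a'=\theta_i+(\alpha_a-\theta_i)_+$. The choice of $\theta_i$ says that $k_i\theta_i=\sum_{a\in J_i}\min(\alpha_a,\theta_i)$. Thus
\[
\sum_{a\in S^*\cap J_i}\frac{\alpha_a}{x'_a}\le k_i\theta_i+\sum_{a\in J_i}(\alpha_a-\theta_i)_+=\sum_{a\in J_i}\alpha_a .
\]
Finally, $\sum_{a\in E}\alpha_a\le(1+O(\delta))d$ because leverage scores sum to $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi_{\max}$ be the largest value of $\Phi$ over all steps. Average Lemma~\ref{lem:step} over the steps of one phase. The potential starts at $d\log2$ and stays nonnegative, so it contributes at most $\delta d$. The average of $\log\ell_a$ is at most $\log\alpha_a$. With Lemma~\ref{lem:cap} this gives
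\[
\log f(S^*)\le\log\Phi_{\max}+d+\sum_a\beta_a\log\frac{x'_a}{x_a}+O(\delta d).
\]
Now average over the phases. Each $x_a$ starts at $1/n$ or more and ends at $1$ or less. So the sums telescope to at most $d\log n$, and their average is at most $\delta d$. Hence $\Phi_{\max}\ge e^{-d-O(\delta d)}f(S^*)$.

By Theorem~\ref{thm:round}, the highest score is at least $e^{-\kappa d-O(\delta d)}f(S^*)$, and the returned set has value at least $e^{-2\delta d}$ times its score. The total failure probability is $\tO(n^{-2})\le1/n$.
\end{proof}

\section{The rounding procedure}\label{sec:round}

\subsection{Random pivoting}

Let $X\in\HH^{d\times d}$ be invertible. For each column $j$, let $\br_j$ be a random vector, given by a finite list of labelled \emph{candidates} and their probabilities. The procedure \textsc{Pivot} does the following for $j=1,\dots,d$.
\begin{quote}
Let $\bz_j$ be row $j$ of the inverse of the current matrix. Choose a candidate $\br$ for column $j$ with probability proportional to $\Pp[\br_j=\br]\,|\bz_j\br|^2$. Replace column $j$ by $\br$.
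\end{quote}
The replacement multiplies $\Delta$ by $|\bz_j\br|^2$, so the matrix remains invertible.

\begin{lemma}\label{lem:pivot}
\emph{(a)} Suppose that $X$ has independent random columns $\bg_j$ with $\E[\bg_j\bg_j^*]=\E[\br_j\br_j^*]$. Then for every choice $R=[R_1,\dots,R_d]$ of one candidate per column,
\[
\E\big[\Delta(X)\,\one\{\text{the output is }R\}\big]=\Delta(R)\prod_j\Pp[\br_j=R_j].
\]
\emph{(b)} Suppose that each candidate is given as $B\br'$, for a common matrix $B$ with $\tO(d)$ columns and a sparse vector $\br'$. Then \textsc{Pivot} takes $\tO(d^\omega)$ operations, plus a number linear in the total size of the vectors $\br'$.
\end{lemma}

\begin{proof}
(a) Let $\Pp_j$ be the law of $[\br_1,\dots,\br_j,\bg_{j+1},\dots,\bg_d]$ with independent columns. It suffices to show that the $j$th replacement maps the measure $\Delta\,d\Pp_{j-1}$ to $\Delta\,d\Pp_j$.

Fix all columns but the $j$th. By \eqref{eq:affine}, $\Delta$ has the same mean $c$ whether that column is $\bg_j$ or $\br_j$. So the two measures have the same marginal on the other columns, and the event $c=0$ has no mass. If $c>0$, the procedure chooses $\br$ with probability $\Pp[\br_j=\br]\,\Delta/c$, where $\Delta$ is evaluated after the replacement. This is the conditional law of column $j$ under $\Delta\,d\Pp_j$.

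(b) We process an interval of $l$ columns recursively, given the corresponding rows $N$ of the current inverse. Split these rows into halves $N_1,N_2$. Process the first half, and let $R'$ be the matrix of the columns chosen for it. The rows of the new inverse for the second half are
\[
N_2-(N_2R')(N_1R')^{-1}N_1,
\]
since this matrix annihilates $R'$ and agrees with $N_2$ on all other columns. Then process the second half.

We store $NB$ in place of $N$. The update then costs $\tO(dl^{\omega-1})$ operations, which sums to $\tO(d^\omega)$ over the recursion. At a leaf we know $\bz_jB$, and each product $(\bz_jB)\br'$ takes time linear in the size of $\br'$.
\end{proof}

The same procedure performs volume sampling over the quaternions.

\begin{lemma}\label{lem:volume}
Let $B\in\HH^{d\times N}$ have rank $d$, with $N=\tO(d)$. In $\tO(d^\omega)$ operations we can sample a set $I$ of $d$ columns with probability $\Delta(B_I)/\det(BB^*)$.
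\end{lemma}

\begin{proof}
Let every $\br_j$ be a uniformly random column of $B$. Let $\bg_j=B\zeta_j/\sqrt N$, where the $\zeta_j\in\HH^N$ are independent standard Gaussian vectors. Run \textsc{Pivot} on $X=[\bg_1,\dots,\bg_d]$. If the law of $X$ were reweighted by $\Delta(X)$, the chosen set would have the desired law by Lemma~\ref{lem:pivot}(a).

We claim that reweighting makes no difference. The row $\bz_j$ is determined up to a scalar by the span of the other columns. So the law of the output depends on $X$ only through the flag of subspaces $\operatorname{span}(\bg_{j+1},\dots,\bg_d)$. After a linear change of coordinates, $X$ is a standard Gaussian matrix. Its law and $\Delta(X)$ are then invariant under left multiplication by unitary matrices, which act transitively on flags. Hence the flag is uniformly distributed, with or without reweighting.
\end{proof}

\subsection{Analysis of the sampling procedure}

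For a slot $j$, consider the distribution that picks element $a$ with probability $q_{aj}$, and a blank with the remaining probability. Let $\br_j=e^{(\bar\lambda_j-\pi_a)/2}\bv_a$ if $a$ is picked, and $\br_j=0$ for a blank. Then $\E[\br_j\br_j^T]=A_j$. For a list $\sigma=(\sigma_1,\dots,\sigma_m)$ of picks, let $q(\sigma)$ be its probability when the slots pick independently.

\begin{algorithm}[H]
\caption{\textsc{Round}}\label{alg:round}
\begin{algorithmic}[1]
\State $\bw_j\gets\sum_a(q_{aj}e^{\bar\lambda_j-\pi_a})^{1/2}\,\bv_a\zeta_{aj}$, with independent standard quaternionic Gaussians $\zeta_{aj}$.
\State Let $\tau_j$ overestimate the leverage scores of $W=[\bw_1,\dots,\bw_m]$ within a factor $2$.
\State Keep each column $j$ independently with probability $\nu_j=\min(1,K\tau_j)$. Let $B$ consist of the kept columns $\bw_j/\sqrt{\nu_j}$, and let $Z\gets\det(BB^*)$.\label{line:keep}
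\State Choose a set $I$ of $d$ kept slots with probability $\Delta(B_I)/Z$, using Lemma~\ref{lem:volume}.
\State Run \textsc{Pivot} on $W_I$ with the vectors $\br_j$, $j\in I$. Let $\sigma_j$ be the element chosen for $j\in I$.
\State For each $j\notin I$, draw $\sigma_j$ independently from the distribution of slot $j$.
\State \Return $Z$ and the set $S$ of elements that occur in $\sigma$.
\end{algorithmic}
\end{algorithm}

The set $S$ is independent, because each slot contributes at most one element of its own part. We have $\nnz(W)\le K\,\nnz$, and with high probability $O(Kd)$ columns are kept. So the running time is $\tO(\nnz+d^\omega)$. In the analysis we set $Z=0$ if the procedure aborts. Subsampling before volume sampling is an idea of \cite{DWH18}.

We first show that $Z$ is large. The next lemma is Barvinok's bound \cite{Bar99}, in a form that allows $m>d$.

\begin{lemma}\label{lem:barvinok}
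With high probability, $\det(WW^*)\ge e^{-(\kappa-1+\delta)d}D$.
\end{lemma}

\begin{proof}
For a standard quaternionic Gaussian, $2|\zeta|^2$ has the Gamma distribution with shape $2$. Hence for $0\le s\le1$,
\[
C_s:=\E|\zeta|^{-2s}=2^s\,\Gamma(2-s)\le e^{(\kappa-1)s+s^2}.
\]
Here we used $(\log\Gamma)'(2)=1-\gamma$ and $(\log\Gamma)''<2$ on $[1,2]$.

Fix a set $I$ of $d$ slots with $D_I:=\E\Delta(W_I)>0$. Let $F_l$ be the conditional expectation of $\Delta(W_I)$ given its first $l$ columns. Given the first $l-1$ columns, $F_l$ is a positive semidefinite Hermitian form in a standard Gaussian vector, by \eqref{eq:affine}. Diagonalizing the form shows that $F_l/F_{l-1}$ is distributed as a convex combination of copies of $|\zeta|^2$. By convexity of $z\mapsto z^{-s}$, the conditional expectation of $(F_l/F_{l-1})^{-s}$ is at most $C_s$. Thus $\E(\Delta(W_I)/D_I)^{-s}\le C_s^d$.

By Cauchy--Binet and \eqref{eq:mss}, $\det(WW^*)/D$ is a convex combination of the ratios $\Delta(W_I)/D_I$, with weights $D_I/D$. So it obeys the same moment bound. Markov's inequality with $s=\delta/2$ bounds the failure probability by $e^{-\delta^2d/4}$.
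\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The matrix Chernoff bound \cite[Theorem 1.1]{Tro12}, applied to the real representation in line~\ref{line:keep}, gives $BB^*\succeq(1-\delta)WW^*$ except with probability $4de^{-\delta^2K/2}$. Together with Lemma~\ref{lem:barvinok}, this proves the lower bound on $Z$.

Condition on $W$ and $\nu$, and fix a set $I_0$ of $d$ slots. It is kept with probability $\prod_{j\in I_0}\nu_j$, and then $\Delta(B_{I_0})=\Delta(W_{I_0})/\prod_{j\in I_0}\nu_j$. So the conditional expectation of $Z\one\{I=I_0\}$ is at most $\Delta(W_{I_0})$. Summing over $I_0$ gives $\E Z\le D$, and Markov's inequality gives the upper bound on $Z$.

Now apply Lemma~\ref{lem:pivot}(a) to $W_{I_0}$. For every list $\sigma^0$ of picks we obtain
\[
\E\big[Z\,\one\{I=I_0,\sigma=\sigma^0\}\big]\le q(\sigma^0)\,{\det}^2[\bv_{\sigma^0_j}:j\in I_0]\prod_{j\in I_0}\exp(\bar\lambda_j-\pi_{\sigma^0_j}),
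\]
where a blank has vector $0$ and price $0$. Let $T=\{\sigma_j:j\in I\}$ and $P=\sum_{a\in T}\pi_a+\sum_{j\notin I}\bar\lambda_j$. In terms of the score $Y$, the last inequality reads
\begin{equation}\label{eq:weighted}
\E\big[Ye^{P}\,\one\{I=I_0,\sigma=\sigma^0\}\big]\le q(\sigma^0)\,{\det}^2[\bv_{\sigma^0_j}:j\in I_0].
\end{equation}

Let $N$ be the number of slots $j\notin I$ with $\sigma_j\in T$. Fix $\sigma$ and a $d$-subset $T$ of its elements, and let $n_a$ be the number of occurrences of $a$ in $\sigma$. Exactly $\prod_{a\in T}n_a$ sets $I$ give rise to $T$. For each of them $2^N=\prod_{a\in T}2^{n_a-1}\ge\prod_{a\in T}n_a$. Cauchy--Binet therefore gives
\[
\sum_I2^{-N}{\det}^2[\bv_{\sigma_j}:j\in I]\le f(S).
\]
If $Y>0$, then almost surely \textsc{Pivot} has returned an invertible matrix, so $f(S)>0$. Divide \eqref{eq:weighted} by $2^Nf(S)$ and sum over $I_0$ and $\sigma^0$ to get
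\[
\E\left[\frac{Ye^P}{2^Nf(S)}\,\one\{Y>0\}\right]\le\sum_{\sigma^0}q(\sigma^0)=1 .
\]
By Markov's inequality, $f(S)\ge e^{-\delta d}\,Ye^P2^{-N}$ with high probability.

Finally, the prices pay for the factor $2^{-N}$. Given $I$ and $T$, the variable $N$ is a sum of independent indicators with mean $\bar N=\sum_{a\in T,\,j\notin I}q_{aj}\le d$. So $N\le\bar N+\delta d$ with high probability. Moreover,
\[
\bar N\log2=\sum_{a\in T,\ j\notin I}q_{aj}(\lambda_j+\bar\lambda_j)\le\sum_{a\in T}\pi_a+\sum_{j\notin I}\bar\lambda_j=P .
\]
Hence $f(S)\ge e^{-2\delta d}Y$.
\end{proof}

\section{The scaling procedure}\label{sec:scale}

\begin{algorithm}[H]
\caption{\textsc{Scale}}\label{alg:scale}
\begin{algorithmic}[1]
\State Let $\tau$ be an upper bound on $\sum_{j=1}^m\tr A_j$. Add a slot $0$ with $A_0=\eta I$, where $\eta=Z/\tau^{d-1}$.
\State Draw $G\in\C^{dK\times(m+1)K}$ with independent centered complex Gaussian columns. For each slot $j=0,\dots,m$, it has $K$ columns of covariance $A_j\otimes I_K/K$.
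\State Draw a standard complex Gaussian vector $\by^0$. Let $\by=\Pi\by^0$, where $\Pi$ is the orthogonal projection onto $\ker G$.
\State \Return $t_j=\|\by_j\|^2/K$ for $j=1,\dots,m$, where $\by_j\in\C^K$ is the block of slot $j$.
\end{algorithmic}
\end{algorithm}

All complex Gaussians here are circularly symmetric. We first analyze the procedure with the exact projection, and then show how to approximate it quickly.

\subsection{The law of a random kernel vector}

The following inequality is a one-sided form of the Kac--Rice formula (see \cite{AW09}). We prove it directly, so that no nondegeneracy of the covariance is needed.

\begin{lemma}\label{lem:kacrice}
Let $G$ be an $r\times N$ matrix whose entries are complex linear functions of a standard complex Gaussian vector $\xi$, and suppose that $G$ has rank $r$ almost surely. Let $\by^0$ be an independent standard complex Gaussian vector, and let $\by$ be its projection onto $\ker G$. For fixed $\bz\in\C^N$, let $\Sigma(\bz)$ be the covariance matrix of $G\bz$. Then every lower semicontinuous function $\chi\ge0$ satisfies
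\[
\E[\chi(\by)\det\Sigma(\by)]\le\E[\det(GG^*)]\cdot\E[\chi(\by^0)].
\]
\end{lemma}

\begin{proof}
Put $\phi=\chi\det\Sigma$. For $s>0$ we evaluate
\[
\mathcal J_s=\E\Big[s^{-r}e^{-\|G\by^0\|^2/s}\det(GG^*)\,\phi(\by^0)\Big]
\]
in two ways. Integrating over $\by^0$ first gives
\[
\mathcal J_s=\E\left[\frac{\det(GG^*)}{\det(sI+GG^*)}\,\phi\big((I+G^*G/s)^{-1/2}\by^0\big)\right].
\]
As $s\to0$, the fraction tends to $1$ and the argument of $\phi$ tends to $\by$. Fatou's lemma yields $\liminf_{s\to0}\mathcal J_s\ge\E\phi(\by)$.

Now fix $\by^0$ and integrate over $\xi$. The weight $s^{-r}e^{-\|G\by^0\|^2/s}$ has mean $1/\det(sI+\Sigma(\by^0))$. Reweighting by it turns $\xi$ into a centered complex Gaussian vector $\xi'$ with covariance at most $I$. So $\xi$ is distributed as $\xi'+\xi''$ for an independent centered complex Gaussian vector $\xi''$.

Each minor $F$ of $G$ is a holomorphic polynomial in $\xi$. Hence $\E[F(\xi'+\xi'')\mid\xi']=F(\xi')$, and $\E|F(\xi')|^2\le\E|F(\xi)|^2$ by Jensen's inequality. By Cauchy--Binet, reweighting does not increase the mean of $\det(GG^*)$. Therefore
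\[
\mathcal J_s\le\E[\det(GG^*)]\cdot\E\left[\frac{\chi(\by^0)\det\Sigma(\by^0)}{\det(sI+\Sigma(\by^0))}\right]\le\E[\det(GG^*)]\cdot\E[\chi(\by^0)].\qedhere
\]
\end{proof}

We also need to compare the blown-up instance with the original one. This is where stable polynomials enter, and the proof is in Appendix~\ref{app:blowup}.

\begin{lemma}\label{lem:blowup}
Take any finite family of real positive semidefinite matrices $A_j$ with $D>0$. If $G$ has $K$ independent complex Gaussian columns of covariance $A_j\otimes I_K/K$ for each $j$, then $\E\det(GG^*)\le(e\sqrt K)^dD^K$.
\end{lemma}

\subsection{Analysis of the exact projection}

Let $p^+$ and $D^+$ be the quantities \eqref{eq:pD} for $A_0,\dots,A_m$, and define $t_0$ like the other $t_j$. Call a slot \emph{heavy} if $t_j\le3/4$.

\begin{lemma}\label{lem:exact}
With high probability, all $t_j$ are positive and
\[
\log p^+(\bt)+\sum_{j\text{ heavy}}h(t_j)\le\log D+O(\delta d).
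\]
\end{lemma}

\begin{proof}
We make three observations and then apply Lemma~\ref{lem:kacrice}.

\emph{The extra slot is negligible.} By \eqref{eq:mss}, $D^+=D+\eta\,\E\tr\operatorname{adj}(\sum_{j\ge1}\br_j\br_j^T)$. This trace is the sum of the Gram determinants of all $(d-1)$-subsets of the $\br_j$. By Hadamard's inequality and independence, its mean is at most $\tau^{d-1}$. Hence $D^+\le D+Z\le2e^{\delta d}D$.

\emph{There are few heavy slots.} With high probability, $\|\by_j^0\|\ge0.97\sqrt K$ for all $j$. Also $\|\by^0-\by\|^2\le2dK$ with high probability, because $\by^0-\by$ is a standard Gaussian vector in a space of dimension at most $dK$. A heavy slot then has $\|\by_j^0-\by_j\|\ge0.1\sqrt K$. So there are at most $200d$ heavy slots.

\emph{Each $\log t_j$ lies in a fixed window.} Since $D>0$, there is a basis of $\R^d$ whose vectors lie in the ranges of $A_j$ for $d$ distinct slots $j\ge1$. Tensoring this basis with the standard basis of $\C^K$ shows that $G$ has rank $dK$ almost surely, even without slot $0$. The columns of slot $0$ have nonsingular covariance, so $G$ still has rank $dK$ after any one column is deleted. Thus no coordinate vanishes on $\ker G$, and $t_j>0$ almost surely.

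From $\Pi=I-G^*(GG^*)^{-1}G$ we see that $t_j$ is a ratio of two nonzero polynomials in independent real Gaussians, of degree at most $4dK+2\le n^2$. The Carbery--Wright inequality \cite{CW01} states that a nonzero polynomial $F$ of degree at most $k$ in such variables satisfies $\Pp[\,|F|\le\theta\|F\|_2\,]=O(k\theta^{1/k})$. We use it with $k=n^2$ and $\theta=e^{-n^3}$, and we use Chebyshev's inequality for the upper tail. This gives numbers $\mu_j$, depending only on $A_0,\dots,A_m$, such that with high probability $|\log t_j-\mu_j|<3n^3$ for all $j$.

\emph{The test function.} Define $\chi(\by)=\prod_{j=0}^m\chi_j(\|\by_j\|^2/K)$, where $\chi_j(0)=0$ and
\[
\chi_j(t)=\one\{t>3/4\}+n^{-6}e^{Kh(t)}\,\one\{|\log t-\mu_j|<3n^3\}\qquad(t>0).
\]
This function is lower semicontinuous. The variables $\|\by^0_j\|^2$ are independent and have the Gamma distribution with shape $K$. So $t=\|\by_j^0\|^2/K$ has density $\frac{K^Ke^{-K}}{(K-1)!}e^{-Kh(t)}\le Ke^{-Kh(t)}$ with respect to $d\log t$. It follows that
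\[
\E\chi(\by^0)\le(1+6Kn^{-3})^{m+1}\le2 .
\]
For our matrix, $\Sigma(\by)=\sum_jt_jA_j\otimes I_K$, whose determinant is $p^+(\bt)^K$. Lemmas~\ref{lem:kacrice} and~\ref{lem:blowup} and Markov's inequality give, with high probability,
\[
\chi(\by)\,p^+(\bt)^K\le2e^{\delta d}(e\sqrt K)^d(D^+)^K .
\]
The last two observations give $\log\chi(\by)\ge K\sum_{j\text{ heavy}}h(t_j)-1200\,d\log n$. Now take logarithms, divide by $K$, and use $D^+\le2e^{\delta d}D$.
\end{proof}

\subsection{Computing the projection}

The $t_j$ can be arbitrarily small, so we need relative accuracy in every coordinate of $\by$. An iterative solver gives only additive accuracy. This is enough provided that the approximation lies exactly in the kernel.

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
By \eqref{eq:prices}, $A_j=V_jV_j^T$ for matrices $V_j$ with $\sum_{j\ge1}\nnz(V_j)\le K\,\nnz$. A column of slot $j$ is sampled as $(V_j\otimes I_K)\xi/\sqrt K$. So we can draw $G$ in $\tO(\nnz)$ operations, and $\nnz(G)=\tO(\nnz)$.

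Draw $\Omega$ from Proposition~\ref{prop:sketch}, and compute $H=G\Omega\Omega^TG^*$ and its inverse in $\tO(\nnz+d^\omega)$ operations. The Hermitian matrix $U=G^*H^{-1}G$ vanishes on $\ker G$. With high probability its other eigenvalues lie in $[1/2,3/2]$. Since $\|\by^0-\by\|\le n$ with high probability, multiplying $\by^0$ by $I-U$ a total of $O(\log n)$ times gives a vector $\by'$ with $\|\by'-\by\|\le n^{-20}$. Put
\[
\tilde\by=\by'-\Omega\Omega^TU\by' .
\]
Then $G\tilde\by=G\by'-HH^{-1}G\by'=0$. The matrix $\Omega$ has at most $n^2$ rows, each of norm $1$, so $\|\Omega\|^2\le n^2$. Therefore
\[
\|\tilde\by-\by\|=\|(I-\Omega\Omega^TU)(\by'-\by)\|\le n^{-17}.
\]

Because $\tilde\by-\by\in\ker G$, every coordinate $l$ satisfies $|\tilde y_l-y_l|\le n^{-17}\|\Pi\be_l\|$. Given $G$, the coordinate $y_l$ is a complex Gaussian of variance $\|\Pi\be_l\|^2$. So with high probability $|y_l|\ge n^{-3}\|\Pi\be_l\|$ for all $l$. Hence $\tilde t_j=\|\tilde\by_j\|^2/K$ equals $(1\pm O(n^{-14}))t_j$, and we return $\tilde t_1,\dots,\tilde t_m$.

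If $\tilde t_j\le2/e$, then $j$ is heavy, since $2/e<3/4$, and $h(\tilde t_j)\le h(t_j)+O(n^{-14})$. Also $\log p(\tilde\bt)\le\log p^+(\bt)+O(dn^{-14})$. As $h\ge0$, the theorem follows from Lemma~\ref{lem:exact}.
\end{proof}

\section{Algorithm and analysis for $m\le d$}

We map the vectors randomly to $\R^m$. A Gaussian map of this kind appears in \cite{SV26} as a device in the analysis; here the map is part of the algorithm. It may inflate the volumes of some bases, so we draw a new one in every phase.

Discard the coordinates in which all vectors vanish, so that $d\le\nnz$. Let $\Omega\in\R^{d\times N}$ be the embedding of Proposition~\ref{prop:sketch} for $r=m$, with $m\le N=\tO(m)$. Let $B\in\R^{m\times N}$ have independent centered Gaussian entries of variance $(m!)^{-1/m}$, and put $\Psi=B\Omega^T$.

\begin{lemma}\label{lem:project}
For every base $S$ we have $\E\,{\det}^2(\Psi V_S)\le f(S)$. For each fixed base $S$, with high probability ${\det}^2(\Psi V_S)\ge e^{-O(\delta m)}f(S)$.
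\end{lemma}

\begin{proof}
Given $\Omega$, the variable ${\det}^2(\Psi V_S)$ is distributed as $\det(V_S^T\Omega\Omega^TV_S)\cdot X$, where $X=\prod_{l=1}^m(X_l/l)$ and the $X_l$ are independent chi-squared variables with $l$ degrees of freedom. We have $\E X=1$ and $\E X^{-1/4}=\prod_l(1+O(1/l))=m^{O(1)}$. So $X\ge e^{-\delta m}$ with high probability. With Proposition~\ref{prop:sketch} this gives the second claim.

For the first claim, expand over sets $R,R'$ of $m$ rows:
\[
\det(V_S^T\Omega\Omega^TV_S)=\sum_{R,R'}\det(V_{R,S})\det(V_{R',S})\det\big((\Omega\Omega^T)_{R,R'}\big).
\]
Changing the sign of a row of $\Omega$ preserves its law, so the terms with $R\ne R'$ have mean zero. The principal minors of $\Omega\Omega^T$ are at most $1$, by Hadamard's inequality. Hence the mean is at most $\sum_R{\det}^2(V_{R,S})=f(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Run Algorithm~\ref{alg:main} in dimension $m$. In each phase use the vectors $\Psi\bv_a$, with a fresh $\Psi$. Let $S^*$ be an optimal base of the original instance.

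\emph{Some score is large.} The analysis of Section~\ref{sec:main} applies to any fixed base with nonzero vectors and positive determinant; it did not use optimality. By Lemma~\ref{lem:project}, with high probability $S^*$ has value at least $e^{-O(\delta m)}f(S^*)$ in every phase. Since rank and dimension now agree, $\beta_a=1$ for all $a\in S^*$ in every phase. So the sums over phases telescope as before, and the highest score is at least $e^{-\kappa m-O(\delta m)}f(S^*)$.

\emph{Scores are reliable.} Consider one call of \textsc{Round}. Here $I=[m]$ and $P\ge0$. So, given everything before the call, \eqref{eq:weighted} implies
\[
\E[Y\one\{\sigma=\sigma^0\}]\le q(\sigma^0)\,{\det}^2[\Psi\bv_{\sigma^0_j}:j\in[m]].
\]
The right side vanishes unless $\sigma^0$ lists a base, and it does not involve the prices. The matrix $q$ is independent of the current $\Psi$. Averaging over $\Psi$ with Lemma~\ref{lem:project} gives $\E[Y\one\{\sigma=\sigma^0\}\mid q]\le q(\sigma^0)f(\sigma^0)$. Hence $\E[\one\{Y>0\}\,Y/f(S)]\le1$. With high probability, every recorded set with a positive score is therefore a base with $f(S)\ge e^{-\delta m}Y$.

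\emph{Running time.} We store $\Psi\bv_a$ as $B\bv_a'$, where the vectors $\bv_a'=\Omega^T\bv_a$ have $\tO(\nnz)$ nonzero entries in total. The matrices $W$ and $G$, and the sketches used for leverage scores, consist of $\tO(m)$ linear combinations of the vectors. We form these from the $\bv'_a$ and then multiply by $B$. To estimate leverage scores, we multiply the Johnson--Lindenstrauss rows by $B$ before applying them to the $\bv'_a$. For $\tau$ we use $\|B\bv_a'\|\le\|B\|_F\|\bv'_a\|$, and Lemma~\ref{lem:pivot}(b) covers \textsc{Pivot}. Each step thus takes $\tO(\nnz+m^\omega)$ operations.
\end{proof}

\appendix

\section{Properties of the random slots}\label{app:slots}

\begin{proof}[Proof of Lemma~\ref{lem:slots}]
(a) The variable $K\sum_ab_{aj}x_a$ is a sum of independent variables in $[0,1]$, and its mean is $K$. By the Chernoff bound it exceeds $(1+\delta)K$ with probability at most $e^{-\delta^2K/3}$.

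(b) We treat each part separately, and write $k=k_i$. By the max-flow min-cut theorem, the required matrix exists if
\[
(1+\delta)\sum_{a\in R,\ j\in C}b_{aj}\ge|R|+|C|-k\qquad\text{for all }R\subseteq S^*\cap J_i,\ C\subseteq L_i .
\]
Only pairs with $|R|+|C|>k$ matter. For such a pair let $l=\min(|R|,|C|)\ge1$. The larger set has more than $k/2$ elements and misses fewer than $l$. So there are at most $2k^{2l}$ pairs with a given $l$.

The variable $K\sum_{a\in R,j\in C}b_{aj}$ is binomial with mean $K|R||C|/k$. This mean is at least $Kl/2$, and it is also at least $K(|R|+|C|-k)$. So the inequality fails with probability at most $e^{-\delta^2Kl/16}$. A union bound over all parts and pairs completes the proof.
\end{proof}

\section{The expected determinant of a blow-up}\label{app:blowup}

\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
Number the matrices $A_1,\dots,A_m$, and let $\mathcal S=\inf_{\bt>0}p(\bt)\prod_je^{h(t_j)}$. We show that $\mathcal S\le D$ and that $\E\det(GG^*)\le(e\sqrt K)^d\mathcal S^K$.

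\emph{The first inequality.} We follow the induction of Gurvits \cite{Gur08}; see \cite{AGSS17} for its use with $m>d$. Let $p_0=p$ and $p_j=(1+\partial_j)p_{j-1}|_{t_j=0}$. These polynomials have nonnegative coefficients, and none is zero because $p_m=D>0$. The polynomial $p$ is real stable. Applying $1+\partial_j$, or substituting a real number for a variable, gives a polynomial that is real stable or zero \cite{Wag11}.

Fix $t_{j+1},\dots,t_m>0$, and let $g(t)=p_{j-1}(t,t_{j+1},\dots,t_m)$. Then $g$ has nonnegative coefficients and only real roots. We claim that
\[
\inf_{t>0}g(t)e^{h(t)}\le g(0)+g'(0)=p_j(t_{j+1},\dots,t_m).
\]
If $g(0)=0$, then $g(t)e^{h(t)}\to g'(0)/e$ as $t\to0$. Otherwise put $c=g'(0)/g(0)$. Factoring $g$ shows that $g(t)\le g(0)e^{ct}$. At $t=1/(1+c)$ we get $g(t)e^{h(t)}\le g(0)(1+c)$, which proves the claim. Applying it for $j=1,\dots,m$ gives $\mathcal S\le D$.

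\emph{The second inequality.} Apply \eqref{eq:mss} to the columns of $G$. With $[\bt^{\mathbf s}]$ denoting the coefficient of a monomial,
\begin{equation}\label{eq:DK}
\E\det(GG^*)=\prod_j\Big(1+\frac{\partial_j}K\Big)^Kp^K\Big|_{\bt=0}
=\sum_{\mathbf s\in\{0,\dots,K\}^m}[\bt^{\mathbf s}]p^K\cdot\prod_j\prod_{l=0}^{s_j-1}\Big(1-\frac lK\Big).
\end{equation}
Let $\theta=e(K!)^{1/K}/K$, so that $\theta^K\le e\sqrt K$. The numbers $\int_l^{l+1}\log\frac{K-l}{K-z}\,dz$, for $l=0,\dots,K-1$, increase with $l$ and sum to $K\log\theta$. So the first $s$ of them sum to at most $s\log\theta$. For $0\le s\le K$ this gives
\[
\sum_{l=0}^{s-1}\log\Big(1-\frac lK\Big)-s\log\theta\le\int_0^s\log\Big(1-\frac zK\Big)dz=\inf_{t>0}\big(s\log t+Kh(t)\big).
\]
For the equality, note that the infimum is approached as $t\to1-s/K$, and that both sides equal $-(K-s)\log(1-s/K)-s$.

Every monomial of $p^K$ has degree $dK$ and a nonnegative coefficient. Hence, for every $\bt>0$, the right side of \eqref{eq:DK} is at most $\theta^{dK}p(\bt)^K\prod_je^{Kh(t_j)}$. Taking the infimum over $\bt$ completes the proof.
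\end{proof}

\end{document}
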